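\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Large signed sums and zonotopes of minimal circumradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

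\subjclass[2020]{52A40, 52B12, 52B15, 51F15, 81P15}
\keywords{signed sums, polarization, zonotopes, permutahedra, root systems, cut polytope, incompatible measurements}

\begin{abstract}
Let $C(d,n)$ be the largest number such that any $n$ unit vectors in $\RR^d$ have a signed sum of norm at least $C(d,n)$. For $d\ge3$, its value was known only if $n\le 3d/2$. We determine $C(d,n)$, and all extremal configurations, in seven cases beyond this range.

We prove the conjecture $C(3,6)=\sqrt{10}$ of Jiang, Lim and Parvatikar, and we show that $C(3,5)^2=(9+\sqrt{33})/2$. This completes the solution for $n\le 6$. We further show that the root systems $D_4$, $H_4$, $E_6$, $E_7$ and $E_8$ are the unique optimal configurations of their size and dimension.

We also find the most incompatible sets of four and of six binary qubit measurements. The former confirms a conjecture of Bluhm, Evert, Klep, Magron and Nechita.
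\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{signed sum} of vectors $u_1,\dots,u_n\in\RR^d$ is a vector $\eps_1u_1+\dots+\eps_nu_n$ with $\eps_i\in\{\pm1\}$. The convex hull of all signed sums is a \emph{zonotope}. We study the following constant, which can be described in several ways (see \cite[Proposition 3]{AN} and \cite[Section 2]{JL}):

\begin{definition}
$C(d,n)$ is the minimum, over all unit vectors $u_1,\dots,u_n\in\RR^d$, of any of the following equal quantities:
\begin{enumerate}[label=$(\roman*)$]
\item the largest norm of a signed sum,
\item the maximum of $\sum_i|\ip{u_i}{x}|$ over unit vectors $x$ (the \emph{$\ell_1$-polarization}),
\item the circumradius of the zonotope $\sum_i\conv\{-u_i,u_i\}$.
\end{enumerate}
\end{definition}

One has $C(d,n)=\sqrt n$ for $n\le d$. Ambrus and Nietert \cite{AN} solved the planar case and showed that $C(d,n)$ is of order $n/\sqrt d$ for $n\ge d$ (see also \cite{AG}). Their conjecture $C(d,d+1)=\sqrt{d+2}$ was recently proved by Pinasco \cite{Pin} and, independently, by Jiang, Lim and Parvatikar \cite{JLP}. The latter show that $C(d,n)\ge\sqrt{2n-d}$ for $n\ge d$, with equality exactly if $n\le 3d/2$. They name the range $n>3d/2$ as the main remaining question, point to $(d,n)=(3,5)$ as the first unresolved case, and conjecture that $C(3,6)=\sqrt{10}$ \cite[Section 4]{JLP}. To our knowledge, no exact value with $d\ge3$ was known in this range.

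We prove their conjecture, resolve the case $(3,5)$, and find five further values (Theorem~\ref{thm:summary}). In each case the extremal configuration is unique up to the obvious symmetries:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{r||c|c|c|c|c|c|c}
d & 3 & 3 & 4 & 4 & 6 & 7 & 8\\
n & 5 & 6 & 12 & 60 & 36 & 63 & 120\\ \hline
C(d,n)^2 & \frac{9+\sqrt{33}}2 & 10 & 28 & 332+144\sqrt5 & 156 & 399 & 1240\\ \hline
\text{optimum} & U_* & A_3 & D_4 & H_4 & E_6 & E_7 & E_8
\end{array}
\end{equation}
Here $U_*$ is the configuration \eqref{eq:Ustar}, and the other entries stand for the positive roots of a root system. These six root systems remain optimal if only the total length of the vectors is prescribed. In other words, their permutahedra have the least circumradius among all zonotopes with the same mean width and at most as many generators. This form of the problem goes back to Jo\'os and L\'angi \cite{JL}. For $d=3$ it is equivalent to finding the most incompatible qubit measurements, and we use it to prove a conjecture from \cite{BEKMN}.

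Our starting point is an idea from Winter's classification of vertex-transitive zonotopes \cite{Win}: if a zonotope has equal edges and all its vertices lie on a sphere, then its 2-faces are regular, and so its generators form a root system. We read this as the equality case of an inequality. The squared circumradius is at least the average squared norm of the vertices, and among equilateral zonotopes, root systems are the only ones for which nothing is lost. It remains to bound a suitable average from below.

The tools for this step are known. One natural average is given by the arcsine formula, familiar from semidefinite rounding \cite{GW,Nes}, and we bound it by the linear programming method of Yudin \cite{Yud} and Cohn and Kumar \cite{CK}. For $n\le6$ we use the facets of the cut polytope instead, as Laurent and Varvitsiotis \cite{LV} did to compute Grothendieck constants. Root systems have appeared in other polarization problems, namely for absolutely monotone potentials \cite{BDHSS} and for the potential $t^{-2}$ \cite{MO}. These results do not cover the potential $|t|$.

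\subsection{Overview}
Section~\ref{sec:basics} fixes the notation, recalls Winter's theorem and computes the average over the vertices. In Section~\ref{sec:large} we prove the optimality of $D_4$, $E_6$, $E_7$, $E_8$ and $H_4$. Section~\ref{sec:small} treats six, five and four vectors in $\RR^3$, and ends with a summary. The application to measurements is in Section~\ref{sec:qubit}, and Section~\ref{sec:open} lists what remains open.

\section{Configurations, root systems and averages}\label{sec:basics}

\subsection{Configurations}
A \emph{configuration} is a tuple $Y=(y_1,\dots,y_n)$ of vectors in $\RR^d$, not all zero. We always write $y_i=w_iu_i$ with $w_i\ge0$ and $\|u_i\|=1$, and we put $t_{ij}:=\ip{u_i}{u_j}$. Further, let
$$
Z(Y):=\sum_i\conv\{-y_i,y_i\},\qquad
\rho(Y):=\max_{\eps\in\{\pm1\}^n}\Big\|\sum_i\eps_iy_i\Big\|,\qquad
\ell(Y):=\sum_iw_i .
$$
Then $\rho=\rho(Y)$ is the circumradius of $Z(Y)$, and $\ell=\ell(Y)$ is proportional to its mean width. Define
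$$c(d,n):=\min_Y\rho(Y)/\ell(Y),\qquad\text{so that}\qquad C(d,n)\ge n\,c(d,n).$$
Two configurations are \emph{equivalent} if they differ by an orthogonal map, a common scaling, a reordering and sign changes.

\subsection{Root systems}
A \emph{root system} is a finite set $R$ of non-zero vectors that is invariant under the reflection in $r^\perp$ for every $r\in R$. In this paper all roots are unit vectors, so root systems are classified by their finite reflection groups \cite[Chapter 2]{Hum}. We call $R$ \emph{simply laced} if all inner products lie in $\{0,\pm\frac12,\pm1\}$. Its components are then among $A_k,D_k,E_6,E_7,E_8$, which have $k(k+1)/2$, $k(k-1)$, $36$, $63$ and $120$ pairs of roots.

\begin{definition}
$Y$ is \emph{of type} $R$ if $w_1=\dots=w_n$, and $\pm u_1,\dots,\pm u_n$ are the $2n$ distinct elements of $R$.
\end{definition}

We say that $Z(Y)$ is \emph{inscribed} if all its vertices have the same norm.

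\begin{theorem}[{Winter \cite[Lemma 3.4 and Theorem 5.2]{Win}}]\label{thm:winter}
Let $Y$ consist of pairwise non-parallel vectors of equal length. Then $Z(Y)$ is inscribed if and only if $Y$ is of type $R$ for some root system $R$.
\end{theorem}

\subsection{Averaging over the vertices}
Let
$$f(t):=\tfrac2\pi\,t\arcsin t,\qquad t\in[-1,1].$$
This is a power series in $t^2$ without constant term, and all its other coefficients are positive. Note that $f(\frac12)=\frac16$ and $f(1)=1$.

\begin{lemma}\label{lem:average}
We have $\rho^2\ge\sum_{i,j}w_iw_jf(t_{ij})$, with equality if and only if $Z(Y)$ is inscribed.
\end{lemma}
\begin{proof}
Let $x\in\RR^d$ be a standard Gaussian vector and $\eps_i:=\sgn\ip{u_i}{x}$. Almost surely, $v:=\sum_i\eps_iy_i$ is the vertex of $Z(Y)$ that maximizes $\ip{\cdot}{x}$, and every vertex occurs with positive probability. The signs $\eps_i$ and $\eps_j$ differ with probability $\frac1\pi\arccos t_{ij}$, so $\mathbb E\,\eps_i\eps_j=\frac2\pi\arcsin t_{ij}$. Hence $\mathbb E\|v\|^2=\sum_{i,j}w_iw_jf(t_{ij})$.
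\end{proof}

\begin{corollary}\label{cor:value}
If $Y$ is of type $R$ for an irreducible simply laced root system $R$ spanning $\RR^d$, then
$$\frac{\rho^2}{\ell^2}=\frac{2n+d}{3dn}.$$
\end{corollary}
\begin{proof}
Let $w_i=1$. By irreducibility $\sum_iu_iu_i\T=\frac nd I$, and so $\sum_{i,j}t_{ij}^2=n^2/d$. For $i\ne j$ we have $f(t_{ij})=\frac23t_{ij}^2$. Theorem~\ref{thm:winter} and Lemma~\ref{lem:average} give $\rho^2=n+\frac23(n^2/d-n)$.
\end{proof}

\section{Optimal permutahedra in dimensions four to eight}\label{sec:large}

\subsection{A linear programming bound}
Let $P_k$ be the Gegenbauer polynomials for the unit sphere of $\RR^d$, with $P_k(1)=1$. They satisfy $\sum_{i,j}w_iw_jP_k(t_{ij})\ge0$ for every configuration \cite{Sch}. We call a polynomial \emph{positive} if it has the form $h=\sum_k h_kP_{2k}$ with all $h_k\ge0$. For example, $t^2$ and $t^4$ are positive, with $h_0=1/d$ and $h_0=3/(d(d+2))$, respectively.

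\begin{proposition}\label{prop:LP}
Let $h$ be positive, with $h\le f$ on $[-1,1]$ and $h(1)<1$. Then every configuration of $n$ vectors in $\RR^d$ satisfies
$$\frac{\rho^2}{\ell^2}\ge h_0+\frac{1-h(1)}n .$$
Equality holds if and only if
\begin{enumerate}[label=$(\roman*)$]
\item $Y$ is of type $R$ for some root system $R$,
\item $h(t_{ij})=f(t_{ij})$ for all $i\ne j$, and
\item $\sum_{i,j}P_{2k}(t_{ij})=0$ for all $k\ge1$ with $h_k>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:average} and the Cauchy--Schwarz inequality,
\begin{align*}
\rho^2\ge\sum_{i,j}w_iw_jf(t_{ij})
&\ge\sum_{i,j}w_iw_jh(t_{ij})+(1-h(1))\sum_iw_i^2\\
&\ge h_0\ell^2+(1-h(1))\frac{\ell^2}n .
\end{align*}
The last step is an equality exactly if all $w_i$ agree and $(iii)$ holds. The middle step is then an equality exactly if $(ii)$ holds. Since $h(\pm1)<f(\pm1)$, condition $(ii)$ excludes parallel vectors. So, by Theorem~\ref{thm:winter}, the first step is then an equality exactly if $(i)$ holds.
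\end{proof}

\subsection{The simply laced cases}

\begin{theorem}\label{thm:ADE}
Let $(d,n)$ be one of $(4,12)$, $(6,36)$, $(7,63)$, $(8,120)$. Then $c(d,n)^2=(2n+d)/(3dn)$. The minimizers are exactly the configurations of type $D_4$, $E_6$, $E_7$ and $E_8$, respectively.
\end{theorem}
\begin{proof}
As a function of $t^2\in[0,1]$, the quotient $f(t)/t^2$ is strictly convex. At $t^2=\frac14$ it has value $\frac23$ and slope $\lambda=\frac{8}{\pi\sqrt3}-\frac43\approx0.137$. Therefore
$$h(t):=t^2\big(\tfrac23+\lambda(t^2-\tfrac14)\big)\le f(t),$$
with equality only for $t\in\{0,\pm\frac12\}$. The coefficients of $t^2$ and $t^4$ in $h$ are positive, so $h$ is positive. Proposition~\ref{prop:LP} yields
\begin{equation}\label{eq:quartic}
\frac{\rho^2}{\ell^2}\ge\frac{2n+d}{3dn}+\frac\lambda4\Big(\frac{10-d}{d(d+2)}-\frac3n\Big).
\end{equation}
The last term vanishes in all four cases, and the stated root systems attain the bound by Corollary~\ref{cor:value}.

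Conversely, by $(i)$ and $(ii)$, a minimizer is of type $R$ for a simply laced root system $R$ of rank at most $d$ with $n$ pairs of roots. By the counts in Section~\ref{sec:basics}, every simply laced root system of rank at most $d$ other than the stated one has fewer roots.
\end{proof}

\subsection{The case $H_4$}
The roots of $H_4$ are the vertices of the regular 600-cell. They span $60$ lines, and each line meets $12$, $20$, $12$ and $15$ of the others at the angles $36^\circ$, $60^\circ$, $72^\circ$ and $90^\circ$. The polynomial below is modelled on the treatment of the 600-cell in \cite[Section 7]{CK}.

\begin{theorem}\label{thm:H4}
We have $(60\,c(4,60))^2=332+144\sqrt5$. The minimizers are exactly the configurations of type $H_4$.
\end{theorem}
\begin{proof}
For $d=4$, the polynomials $\chi_k:=(2k+1)P_{2k}$ are given by $\chi_k(\cos\theta)=\sin((2k+1)\theta)/\sin\theta$. We work in the variable $z:=4t^2-1\in[-1,3]$. Then $\chi_0=1$, $\chi_1=z$, $\chi_2=z^2-z-1$, and
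\begin{equation}\label{eq:rec}
z\chi_k=\chi_{k-1}+\chi_k+\chi_{k+1}\qquad(k\ge1).
\end{equation}
In particular, multiplication by $z$ preserves positivity.

\emph{Step 1: the polynomial.} Write $f(t)=F(z)$. All derivatives of $F$ of order at least one are positive on $[-1,3)$. Let $\psi:=(\sqrt5-1)/2$. The four angles of $H_4$ correspond to the nodes
$$(z_0,\dots,z_6):=(-1,\,-\psi,\,-\psi,\,0,\,0,\,1+\psi,\,1+\psi).$$
Put $q_k:=\prod_{j<k}(z-z_j)$. The Hermite interpolant of $F$ at these nodes is $g=\sum_{k=1}^6F_kq_k$, where the divided differences $F_k$ are positive (we used $F(-1)=0$). With $r:=(z+1)z^2\chi_2$ we have
$$q_6=(z+\psi)r,\qquad q_7=\chi_2r=(z+1)z^2\chi_2^2\ge0 .$$
So $g\le F$ on $[-1,3]$ by the remainder formula. Define
$$h:=g+\tfrac1{11}F_6\,(z-6)\,q_7 .$$
Then $h\le F$ on $[-1,3]$, with equality exactly at the nodes.

\emph{Step 2: positivity.} The polynomials $q_1,\dots,q_5$ are products of $z+1$, $z+\psi$ and $z$, hence non-negative combinations of $\chi_0,\dots,\chi_5$. From \eqref{eq:rec} we obtain these coefficients with respect to $\chi_0,\chi_1,\chi_2,\dots$:
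\begin{align*}
r&=(3,8,10,8,4,1), & q_7&=(10,26,33,31,23,13,5,1),\\
zr&=(8,21,26,22,13,5,1), & zq_7&=(26,69,90,87,67,41,19,6,1).
\end{align*}
It follows that
$$11q_6+(z-6)q_7=11\psi\, r+(54,144,178,143,72,18,0,0,1).$$
Thus $h$ is positive, and involves only $\chi_0,\dots,\chi_5$ and $\chi_8$.

\emph{Step 3: equality.} A configuration of type $H_4$ satisfies $(i)$ and $(ii)$ of Proposition~\ref{prop:LP}. Moreover, for each $i$,
$$\sum_j\chi_k(t_{ij})=2k+1+12\alpha_k+20\beta_k+15(-1)^k,$$
where $\alpha_k=2,1,0,-1,-2$ for $k\equiv0,\dots,4\pmod 5$, and $\beta_k=1,0,-1$ for $k\equiv0,1,2\pmod3$. This vanishes for $k\in\{1,2,3,4,5,8\}$, which is $(iii)$. So $H_4$ is optimal. For unit vectors, Lemma~\ref{lem:average} gives
$$\rho^2=60\Big(1+12\cdot\frac35\cdot\frac{\sqrt5+1}4+\frac{20}6+12\cdot\frac15\cdot\frac{\sqrt5-1}4\Big)=332+144\sqrt5 .$$

Conversely, a minimizer is of type $R$ for a root system $R$ of rank at most four with $60$ pairs of roots. By $(ii)$, $R$ has no component $I_2(m)$ with $m>5$. Apart from $H_4$, such root systems have at most $24$ pairs of roots.
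\end{proof}

\section{At most six vectors}\label{sec:small}

\subsection{Roadmap}
Lemma~\ref{lem:average} is too weak for $(d,n)=(3,6)$: for the six diagonals of the icosahedron, the average is $6+30f(1/\sqrt5)\approx9.96$. We need to average differently.

For a simply laced root system, the mean of $\eps\eps\T$ in the proof of Lemma~\ref{lem:average} is $\frac13I+\frac23(t_{ij})$. If $n\le6$, then this matrix is a mean of matrices $\eps\eps\T$ for \emph{every} configuration. We use the dual form of this fact, a decomposition of the Gram matrix (Lemma~\ref{lem:decomposition}). In the equality case it exhibits the regular hexagons among the 2-faces, and thereby the root system. The same decomposition reduces the case of five vectors to a short list of small matrices.

\subsection{Decomposing the Gram matrix}
For $3\le n\le6$, let $\B_n\subset\mathbb Z^n$ consist of the vectors obtained from
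$$(1,1,1),\qquad(1,1,1,1,1),\qquad(2,1,1,1,1,1)$$
by appending zeros, permuting entries and changing signs (as far as the length permits). We identify $b$ and $-b$. Vectors of the first kind are called \emph{triangles}, those of the second kind \emph{pentagons}. The facets of the small cut polytopes are known:

\begin{theorem}[{see \cite{AM} and \cite[Section 30.6]{DL}}]\label{thm:cut}
Let $3\le n\le6$. A symmetric matrix $X$ with unit diagonal lies in $\conv\{\eps\eps\T\mid\eps\in\{\pm1\}^n\}$ if and only if $b\T Xb\ge1$ for all $b\in\B_n$.
\end{theorem}

Let $G$ be the Gram matrix of $Y$. We consider the following matrices with zero diagonal:
$$N:=\diag(w_1^2,\dots,w_n^2)-G,\qquad N_b:=bb\T-\diag(b_1^2,\dots,b_n^2).$$

\begin{lemma}\label{lem:decomposition}
For $3\le n\le6$ there are coefficients $\mu_b\ge0$, $b\in\B_n$, with
$$N=\sum_b\mu_bN_b\qquad\text{and}\qquad\rho^2=\sum_iw_i^2+\sum_b\mu_b(\|b\|^2-1).$$
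\end{lemma}
\begin{proof}
By Theorem~\ref{thm:cut}, $\rho^2-\sum_iw_i^2$ is the maximum of $-\tr(NX)$ over the symmetric matrices $X$ with unit diagonal that satisfy $-\tr(N_bX)\le\|b\|^2-1$ for all $b\in\B_n$. Let $\mu$ be an optimal solution of the dual linear program.
\end{proof}

\subsection{Six vectors}

\begin{proposition}\label{prop:six}
For $3\le n\le6$, every configuration of $n$ vectors in $\RR^d$ satisfies
$$\frac{\rho^2}{\ell^2}\ge\frac{2n+d}{3dn}.$$
If equality holds, then $Y$ is of type $R$ for a simply laced root system $R$.
\end{proposition}
\begin{proof}
Choose $\mu$ as in Lemma~\ref{lem:decomposition}. Pairing $N=\sum_b\mu_bN_b$ with the matrix $(t_{ij})$ gives
$$\sum_{i,j}w_iw_jt_{ij}^2=\sum_iw_i^2+\sum_b\mu_b\Big(\|b\|^2-\Big\|\sum_ib_iu_i\Big\|^2\Big).$$
Together with the formula for $\rho^2$, this yields
$$3\rho^2=\sum_iw_i^2+2\sum_{i,j}w_iw_jt_{ij}^2+\sum_b\mu_b\Big(\|b\|^2-3+2\Big\|\sum_ib_iu_i\Big\|^2\Big).$$
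The first sum is at least $\ell^2/n$, the second is at least $\ell^2/d$, and the third is non-negative because $\|b\|^2\ge3$. This is the inequality.

Suppose that equality holds. Then all $w_i$ agree, and every $b$ with $\mu_b>0$ is a triangle with $\sum_ib_iu_i=0$. Let $i\ne j$ and $t_{ij}\ne0$. Then $N_{ij}\ne0$, so one of these triangles has support $\{i,j,k\}$ for some $k$. The unit vectors $b_iu_i,b_ju_j,b_ku_k$ add up to zero, hence enclose angles of $120^\circ$. Therefore $|t_{ij}|=\frac12$, and the reflection in $u_i^\perp$ maps $u_j$ to $\pm u_k$. If instead $t_{ij}=0$, this reflection fixes $u_j$. So the vectors $\pm u_i$ are distinct and form a simply laced root system.
\end{proof}

The only simply laced root system of rank at most three with six pairs of roots is $A_3$. It attains the bound by Corollary~\ref{cor:value}. We have proved:

\begin{theorem}\label{thm:A3}
We have $6\,c(3,6)=C(3,6)=\sqrt{10}$. The minimizers are exactly the configurations of type $A_3$.
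\end{theorem}

\subsection{Five vectors}
Here the optimum is not a root system. We index coordinates by $0,\dots,4$ and put
$$\delta_*:=\frac{\sqrt{33}-3}4,\qquad s_*:=\frac12+\delta_*<1.187,\qquad\text{so that}\quad2\delta_*^2+3\delta_*=3 .$$
Let $U_*$ be the configuration of the unit vectors
\begin{equation}\label{eq:Ustar}
u_0=(1,0,0),\quad u_{1,2}=\Big(-\frac12,\pm\frac{\sqrt3}2,0\Big),\quad u_{3,4}=\Big(0,-\frac{\delta_*}{\sqrt3},\pm\sqrt{1-\frac{\delta_*^2}3}\Big).
\end{equation}
Its Gram matrix is $I-N_*$, where
$$N_*:=\tfrac12N_{(1,1,1,0,0)}+\tfrac12\delta_*N_{(0,1,0,1,1)}+\tfrac12\delta_*N_{(0,0,-1,1,1)} .$$
Since $-\eps\T N_b\eps\le2$ for each triangle $b$, we get $\rho(U_*)^2\le5+2s_*=(9+\sqrt{33})/2$.

For non-negative coefficients $\nu=(\nu_b)_{b\in\B_5}$, write
$$N(\nu):=\sum_b\nu_bN_b,\qquad s(\nu):=\frac12\sum_b\nu_b(\|b\|^2-1).$$
Thus triangles count once in $s(\nu)$, and pentagons count twice.

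\begin{lemma}\label{lem:three}
Suppose that $\nu$ has at most three non-zero entries, that $s(\nu)\le s_*$, and that $x\T N(\nu)x\ge\|x\|^2$ on some $2$-dimensional subspace $K\subset\RR^5$. Then $s(\nu)=s_*$, and $N(\nu)=N_*$ up to a signed permutation of the coordinates.
\end{lemma}
\begin{proof}
Write $s:=s(\nu)<1.187$. Let $p$ be the total weight of the pentagons, and let $a_i:=\sum_b\nu_bb_i^2$. Then $\sum_ia_i=3s-p$. We only consider vectors $b$ with $\nu_b>0$.

\emph{Step 1: two constraints.} The subspace $K$ meets every coordinate hyperplane non-trivially. Hence
\begin{equation}\label{eq:delete}
\text{every principal $4\times4$ submatrix of $N(\nu)$ has an eigenvalue $\ge1$.}
\end{equation}
Next, let $M:=\diag(1+a_i)$. Then $N(\nu)-I=\sum_b\nu_bbb\T-M$. So the positive semidefinite matrix $M^{-1/2}(\sum_b\nu_bbb\T)M^{-1/2}$ has two eigenvalues $\ge1$. Its trace is $\sum_ia_i/(1+a_i)$, and therefore
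\begin{equation}\label{eq:trace}
\sum_i\frac1{1+a_i}\le3 .
\end{equation}
Applying Cauchy--Schwarz to four of the five terms, we get for each $i$
$$\frac1{1+a_i}+\frac{16}{7.561-p-a_i}\le3 .$$
For $p=0$, the left side is decreasing in $a_i\in[0,0.2]$ and exceeds $3$ at $a_i=0.2$. It only grows with $p$. Hence
\begin{equation}\label{eq:degree}
a_i>0.2\qquad\text{for all }i .
\end{equation}
If $a_i=p$, then by Cauchy--Schwarz the left side is at least $(\sqrt2+4)^2/9.561>3$. Thus every index lies in the support of a triangle.

\emph{Step 2: there are no pentagons.} Otherwise there are one pentagon and two triangles, with supports $\{0,1,2\}$ and $\{0,3,4\}$, say. Then $a_0=s-p$, $a_1=a_2$, $a_3=a_4$ and $a_1+a_3=s$. So \eqref{eq:trace} reads
\begin{equation}\label{eq:pent}
\frac1{1+s-p}+\frac{2(2+s)}{1+s+a_1a_3}\le3 .
\end{equation}
Since $a_1a_3\le s^2/4$, the second term is at least $8/(2+s)>2.51$. This forces $p<0.15$.

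Now delete the index $0$. In absolute value, the remaining entries of $N(\nu)$ are at most $a_1$ in position $12$, at most $a_3$ in position $34$, and at most $p$ elsewhere. By \eqref{eq:delete}, the matrix $\left(\begin{smallmatrix}a_1&2p\\2p&a_3\end{smallmatrix}\right)$ has an eigenvalue $\ge1$. As $a_1,a_3<1$ by \eqref{eq:degree}, we get $(1-a_1)(1-a_3)\le4p^2$, that is, $1+s+a_1a_3\le2s+4p^2$. The left side of \eqref{eq:pent} is then at least
$$\frac1{1+s}+\frac{2+s}{s+0.045}>\frac1{2.187}+\frac{3.187}{1.232}>3,$$
a contradiction.

\emph{Step 3: the triangles have no common index.} Otherwise, delete such an index. The triangles become at most three weighted edges on four vertices, with total weight $s$ and weighted degrees $a_i$. If these edges form a star with three leaves, then the largest eigenvalue of the submatrix is the Euclidean norm of the three weights. By \eqref{eq:degree}, its square is at most $0.787^2+2\cdot0.2^2<1$. In all other cases, every vertex $i$ has a non-neighbor $j$, and so $a_i\le s-a_j<1$. Then all absolute row sums are less than $1$. Either way, this contradicts \eqref{eq:delete}.

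\emph{Step 4: the remaining case.} By Step 3, the complements of the supports cover all five indices. So there are three triangles, and after a signed permutation they are
$$(1,1,1,0,0),\qquad(0,1,0,1,1),\qquad(0,0,\sigma,1,\tau),\qquad\sigma,\tau\in\{\pm1\}.$$
Let $\alpha,\beta,\gamma$ be their weights, and $\delta:=\beta+\gamma$. Then $\alpha+\delta=s$, and $\alpha=a_0$ and $\delta=a_3$ both lie in $(0.2,0.987)$. Put $x_\pm:=(x_3\pm x_4)/\sqrt2$.

Suppose that $\tau=-1$. By symmetry we may assume $\gamma\le\beta$. On the hyperplane $x_1=0$,
\begin{align*}
x\T N(\nu)x&=2x_2\big(\alpha x_0+\sqrt2\,\sigma\gamma\, x_-\big)+(\beta-\gamma)(x_+^2-x_-^2)\\
&\le\sqrt{\alpha^2+\delta^2/2}\;(x_0^2+x_2^2+x_-^2)+\delta x_+^2 .
\end{align*}
By convexity, $\alpha^2+\delta^2/2\le0.987^2+0.02<1$. This contradicts \eqref{eq:delete}.

So $\tau=1$. Let $x':=(x_0,x_1,x_2)$, $\mathbf 1:=(1,1,1)$ and $e:=(0,\beta,\sigma\gamma)$. Then
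\begin{align*}
x\T N(\nu)x-\|x\|^2={}&\alpha\ip{\mathbf1}{x'}^2-(1+\alpha)\|x'\|^2\\
&+2\sqrt2\,\ip e{x'}\,x_+-(1-\delta)x_+^2-(1+\delta)x_-^2 .
\end{align*}
This form is negative definite on $\{x'=0\}$, so $x\mapsto x'$ is injective on $K$. The second line is at most $\kappa\ip e{x'}^2$, where $\kappa:=2/(1-\delta)$. Hence $\alpha\mathbf1\mathbf1\T+\kappa ee\T$ has two eigenvalues $\ge1+\alpha$, and so does the Gram matrix of $\sqrt\alpha\,\mathbf1$ and $\sqrt\kappa\,e$. With $\zeta:=\beta+\sigma\gamma$, this says that
$$\begin{pmatrix}2\alpha-1&\sqrt{\alpha\kappa}\,\zeta\\ \sqrt{\alpha\kappa}\,\zeta&\kappa(\beta^2+\gamma^2)-1-\alpha\end{pmatrix}$$
is positive semidefinite. In particular, $\alpha\ge\frac12$.

Let $\theta:=\kappa\delta^2/2-1-\alpha$. Since $|\beta-\gamma|\le|\zeta|$, the lower right entry is at most $\theta+\kappa\zeta^2/2$. The determinant therefore gives
$$(2\alpha-1)\,\theta\ge\kappa\zeta^2/2 .$$
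If $\alpha>\frac12$, then $\theta\ge0$. If $\alpha=\frac12$, then $\zeta=0$, and the lower right entry again shows $\theta\ge0$. Thus $\delta^2/(1-\delta)\ge1+\alpha\ge\frac32$, and so $\delta\ge\delta_*$. From $\alpha+\delta\le s_*$ we conclude that $\alpha=\frac12$, $\delta=\delta_*$ and $\zeta=0$. The last equation means $\sigma=-1$ and $\beta=\gamma$.
\end{proof}

\begin{theorem}\label{thm:five}
We have $C(3,5)^2=(9+\sqrt{33})/2$, and every extremal configuration is equivalent to $U_*$.
\end{theorem}
\begin{proof}
Consider five unit vectors in $\RR^3$ with $\rho^2\le5+2s_*$. By Lemma~\ref{lem:decomposition}, their Gram matrix is $G=I-N(\mu)$ with $\rho^2=5+2s(\mu)$. Choose a 2-dimensional subspace $K\subseteq\ker G$. Then $\mu$ lies in the polyhedron
$$\Pi:=\{\nu\ge0\mid x\T N(\nu)x=\|x\|^2\text{ for all }x\in K\}.$$
Quadratic forms on $K$ form a 3-dimensional space, so every vertex of $\Pi$ has at most three non-zero entries. The minimum of $s$ on $\Pi$ is attained on a bounded face, and Lemma~\ref{lem:three} applies to each vertex $\nu$ of this face. So the minimum is $s_*$, and $\rho^2=5+2s_*$. This proves the formula.

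Moreover, $\mu$ lies in this face. Thus $G$ is a convex combination of matrices $I-N(\nu)$, each of which is the Gram matrix of a configuration equivalent to $U_*$ and has kernel $K$. It remains to show that any two of them coincide.

After relabelling, one of them belongs to $U_*$. The other has the same kernel, so it is the Gram matrix of $U_*$ for a second scalar product $\ip\cdot\cdot'$ on $\RR^3$. The difference of the two quadratic forms vanishes at $u_0,\dots,u_4$. It is therefore a multiple of $\xi_1\xi_3$, where $\xi_1,\xi_2,\xi_3$ are the coordinates. The only dependent triple is $u_0,u_1,u_2$. As the second configuration is equivalent to $U_*$, one of these three vectors is $\ip\cdot\cdot'$-orthogonal to $u_3$ and $u_4$, and hence to $(0,0,1)$. All three have $\xi_1\ne0=\xi_3$, so the multiple is zero.
\end{proof}

\subsection{Four vectors}
The value $C(3,4)=\sqrt5$ is known \cite{JLP}. Unequal lengths do better, and the optimum is a vertex-transitive hexagonal prism with two edge lengths.

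\begin{theorem}\label{thm:four}
We have $c(3,4)=2/\sqrt{13}$. Up to equivalence, the only minimizer consists of three vectors of length $3$ of type $A_2$, and a vector of length $4$ orthogonal to them.
\end{theorem}
\begin{proof}
The stated configuration has $\rho^2=52$ and $\ell=13$. Let $Y$ be any configuration of four vectors in $\RR^3$. If some $y_i$ is zero, then $\rho^2\ge\sum_iw_i^2\ge\ell^2/3>4\ell^2/13$. So assume that all $w_i$ are positive.

Choose $\mu$ as in Lemma~\ref{lem:decomposition}, and put $m:=\sum_b\mu_b$. All $b\in\B_4$ are triangles, so $\rho^2=\sum_iw_i^2+2m$. Let $0\ne x\in\ker G$. Then $\sum_b\mu_b\,x\T N_bx=\sum_iw_i^2x_i^2>0$, so some $b$ satisfies
\begin{equation}\label{eq:heavy}
m\,x\T N_bx\ge\sum_iw_i^2x_i^2 .
\end{equation}
Say $b$ has support $\{1,2,3\}$, and consider the $3\times3$ matrices $G_\theta:=\diag(w_1^2,w_2^2,w_3^2)-\theta N_b$. Then $G_0$ is positive definite, while $G_m$ is not, by \eqref{eq:heavy}. So for some $\theta\in(0,m]$, the matrix $G_\theta$ is the Gram matrix of three vectors in the plane. Their squared circumradius is $w_1^2+w_2^2+w_3^2+2\theta$. By Proposition~\ref{prop:six} with $(d,n)=(2,3)$ and by Cauchy--Schwarz,
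$$\rho^2\ge w_1^2+w_2^2+w_3^2+2\theta+w_4^2\ge\tfrac49(w_1+w_2+w_3)^2+w_4^2\ge\tfrac4{13}\ell^2 .$$

If equality holds, then $w_1=w_2=w_3=\frac34w_4$, $\theta=m$, and $G_m$ is a Gram matrix of type $A_2$ with kernel spanned by $b$. Then \eqref{eq:heavy} is an equality and $x$ is parallel to $b$. This applies to each $b$ that satisfies \eqref{eq:heavy}. Since \eqref{eq:heavy} is never strict and holds on average, every $b$ with $\mu_b>0$ satisfies it. So there is only one such $b$, and $N=mN_b$.
\end{proof}

\subsection{Summary}
Theorems \ref{thm:ADE}, \ref{thm:H4}, \ref{thm:A3} and \ref{thm:five} combine to our main result:

\begin{theorem}\label{thm:summary}
For the seven pairs $(d,n)$ in \eqref{eq:table}, the constant $C(d,n)$ has the stated value, and the stated configuration is the only extremal one up to equivalence. In the six root system cases, moreover, $c(d,n)=C(d,n)/n$, with the same unique minimizer.
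\end{theorem}

If $n\le6$ and $(d,n)\notin\{(3,5),(3,6)\}$, then $d\le2$ or $n\le3d/2$. So, together with \cite{AN,JLP}, this determines $C(d,n)$ for all $n\le6$.

\section{Incompatible qubit measurements}\label{sec:qubit}

A binary measurement on a qubit is described by a Hermitian $2\times2$ matrix $A$ with $\|A\|\le1$. The non-trivial projective measurements are the matrices $u\cdot\sigma$, where $u\in\RR^3$ is a unit vector (the \emph{axis}) and $\sigma$ is the triple of Pauli matrices. Measurements $A_1,\dots,A_n$ are \emph{compatible} if there are positive semidefinite matrices $M_\eps$, $\eps\in\{\pm1\}^n$, with
$$\sum_\eps M_\eps=I\qquad\text{and}\qquad\sum_\eps\eps_iM_\eps=A_i\quad\text{for all }i.$$

Let $\eta_n$ be the largest $\eta$ such that $\eta A_1,\dots,\eta A_n$ are compatible for all choices of the $A_i$. A tuple is \emph{most incompatible} if no larger $\eta$ works for it. It is known that $\eta_n=1/\sqrt n$ for $n\le3$. Bavaresco et al.\ \cite{Bav} searched numerically for the most incompatible measurements and proposed candidates for $n\le6$. Bluhm et al.\ \cite[Section 1.2]{BEKMN} proved $\eta_4\le2/\sqrt{13}$ and conjectured equality.

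The link to zonotopes is a known duality (compare \cite{BN}). We prove the version we need in the Appendix.

\begin{proposition}\label{prop:duality}
We have $\eta_n=c(3,n)$. If $u_1\cdot\sigma,\dots,u_n\cdot\sigma$ are most incompatible, then some minimizer for $c(3,n)$ has the form $(w_1u_1,\dots,w_nu_n)$ with $w_i\ge0$.
\end{proposition}

Theorems \ref{thm:four} and \ref{thm:A3} now give:

\begin{corollary}
We have $\eta_4=2/\sqrt{13}$ and $\eta_6=\sqrt{10}/6$. The axes of four most incompatible projective measurements form the root system $A_2\oplus A_1$, and those of six form the root system $A_3$.
\end{corollary}

By the equivalence recalled in \cite[Section II]{Bav}, these numbers are also the exact thresholds for steering a two-qubit Werner state with four and six projective measurements.

\section{Related problems and open questions}\label{sec:open}

The constant $C(d,n)$ remains unknown for general $n>3d/2$. Proposition~\ref{prop:six} and \eqref{eq:quartic} show that
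\begin{equation}\label{eq:parabola}
C(d,n)^2\ge\frac{n(2n+d)}{3d}
\end{equation}
holds if $3\le n\le6$, and also if $2\le d\le9$ and $n\ge3d(d+2)/(10-d)$. It cannot hold always. As $n\to\infty$, the ratio $C(11,n)/n$ tends to the mean of $|x_1|$ on the unit sphere of $\RR^{11}$. This mean is $63/256$, which is smaller than $\sqrt{2/33}$.

\begin{question}
Does \eqref{eq:parabola} hold for $n=2d$? Equivalently for $3\mid d$: are orthogonal sums of copies of $A_3$ optimal?
\end{question}

Lemma~\ref{lem:average} is sharp for every root system, but we could bound the average sharply in only a few cases.

\begin{question}
Which other irreducible root systems are optimal? In particular, are $B_3$, $H_3$, $A_4$, $F_4$ and $D_5$ optimal?
\end{question}

Finally, our proof for five vectors uses that they have equal length, so it only gives $\eta_5\le C(3,5)/5$.

\begin{question}
What is the value of $\eta_5=c(3,5)$?
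\end{question}

\appendix
\section{}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
The compatible tuples form a compact convex set. To compute $\eta_n$ it therefore suffices to consider extreme measurements, which are $\pm I$ and the matrices $u\cdot\sigma$ with $\|u\|=1$. Adding a measurement $\pm\eta I$ to a compatible tuple keeps it compatible, since its outcome can be drawn independently. So we may assume $A_i=u_i\cdot\sigma$ for all $i$.

We claim that $a_1\cdot\sigma,\dots,a_n\cdot\sigma$ are compatible if and only if $(a_1,\dots,a_n)$ lies in
$$\mathcal K:=\conv\big\{(\eps_1e,\dots,\eps_ne)\;\big|\;\eps\in\{\pm1\}^n,\ e\in\RR^3,\ \|e\|\le1\big\}.$$
Each generating point gives a compatible tuple, via $M_{\pm\eps}:=(I\pm e\cdot\sigma)/2$. Conversely, given matrices $M_\eps$, write $M_\eps=p_\eps(I+e_\eps\cdot\sigma)$ with $p_\eps\ge0$ and $\|e_\eps\|\le1$. Then $\sum_\eps p_\eps=1$ and $a_i=\sum_\eps p_\eps\eps_ie_\eps$. This proves the claim.

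The support function of $\mathcal K$ at $Y=(y_1,\dots,y_n)$ is $\rho(Y)$. So $\eta(u_1,\dots,u_n)\in\mathcal K$ if and only if $\eta\sum_i\ip{u_i}{y_i}\le\rho(Y)$ for all $Y$. This holds for all unit vectors $u_i$ exactly if $\eta\,\ell(Y)\le\rho(Y)$ for all $Y$. Hence $\eta_n=c(3,n)$.

If the tuple is most incompatible, then $\eta_n(u_1,\dots,u_n)$ lies on the boundary of $\mathcal K$. So some $Y\ne0$ satisfies
$$\rho(Y)=\eta_n\sum_i\ip{u_i}{y_i}\le\eta_n\,\ell(Y)\le\rho(Y).$$
Thus $Y$ is a minimizer, and each $y_i$ is a non-negative multiple of $u_i$.
\end{proof}

\end{document}
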